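# A short proof of the Krop–Radford theorems on Drinfeld doubles, without the half-clean hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a simply linked lifting of a quantum linear space, of nilpotent type. Krop and Radford determined the Loewy structure of the Verma-type modules of the Drinfeld double $D(H)$ when the datum of $H$ is "half-clean", and left open whether this restriction is essential. We give a short, self-contained proof that works for every datum. The linking relations of $H$ contribute only inner skew-derivations to the cross relations of $D(H)$, so a change of generators removes them. Each new generator sends basis vectors to multiples of basis vectors, and the module structure can then be read off.

## 1. Introduction

### 1.1. Setting

We use the conventions of [KR]. The field $\Bbbk$ has characteristic $0$ and contains all roots of unity. Let $G$ be a finite abelian group. A *datum* consists of $a_k,b_k\in G$ and $\chi_k\in\widehat G$, for $1\le k\le n$, such that $a_kb_k\ne1$,

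$$q_{kl}:=\chi_l(a_k)=\chi_k(b_l)\ \text{ for all }k,l,\qquad q_{kl}q_{lk}=1\ \text{ for }k\ne l,$$

and $q_k:=q_{kk}$ has order $m_k\ge2$. The Hopf algebra $H$ is generated by $G$ and elements $x_k,y_k$, subject to

$$\begin{gathered}
gx_k=\chi_k(g)x_kg,\qquad y_kg=\chi_k(g)gy_k,\qquad x_k^{m_k}=y_k^{m_k}=0,\\
x_kx_l=q_{kl}x_lx_k,\qquad y_ky_l=q_{kl}y_ly_k\qquad(k\ne l),\\
y_lx_k-q_{kl}x_ky_l=\delta_{kl}\,q_k(1-a_kb_k).
\end{gathered}\tag{1}$$

The elements of $G$ are grouplike, $\Delta x_k=a_k\otimes x_k+x_k\otimes1$, and $\Delta y_k=b_k\otimes y_k+y_k\otimes1$. The ordered monomials $x^sgy^t$, with $g\in G$ and $0\le s_k,t_k<m_k$, form a basis of $H$ [AS, Prop. 5.2].

For $\gamma\in\widehat G$ and $1\le k\le n$, define $\gamma,\xi_k,\eta_k\in H^*$ as follows. The functional $\gamma$ is the given character on $G$, and $\xi_k(x_kg)=\eta_k(gy_k)=1$ for all $g\in G$. Each vanishes on all other ordered monomials.

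Write $(h\rightharpoonup\beta)(u)=\beta(uh)$ and $(\beta\leftharpoonup h)(u)=\beta(hu)$. The double $D=D(H)$ is the space $H^*\otimes H$, with $H^*$ and $H$ as subalgebras and with

$$h\beta=(h_1\rightharpoonup\beta\leftharpoonup \mathcal S^{-1}h_3)\,h_2\qquad(h\in H,\ \beta\in H^*),\tag{2}$$

where $\mathcal S$ is the antipode. It contains the group $\Gamma=G\times\widehat G$.

Let $A$ be the subalgebra generated by $\Gamma$ and all $y_k,\xi_k$. For $\lambda\in\widehat\Gamma$ put

$$I(\lambda)=D\otimes_A\Bbbk_\lambda,$$

where $\Gamma$ acts on $\Bbbk_\lambda$ by $\lambda$, and the $y_k,\xi_k$ act by $0$. (The existence of $\Bbbk_\lambda$ is reproved below.)

A *weight vector* is a common eigenvector of $\Gamma$. A nonzero vector is *primitive* if all $y_k$ and $\xi_k$ kill it. A module is *local* if it has a unique maximal submodule.

Two conditions on the datum occur in [KR].

* It is *half-clean* if $\prod_k(a_kb_k)^{j_k}\ne1$ for every nonzero integer tuple $j$ with all $j_k\in\{0,m_k/2\}$.
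* It is *classical* if all $m_k$ are odd, or if the product of the $2n$ cyclic groups $\langle a_k\rangle,\langle b_k\rangle$ is direct.

### 1.2. The theorem

For $1\le k\le n$ put $q_{n+k}=q_k$ and $m_{n+k}=m_k$. Define $F_i,E_i\in D$, $K_i\in\Gamma$ and $\alpha_i\in\widehat\Gamma$, for $1\le i\le 2n$, by

$$\begin{array}{c|c|c|c|c}
i&F_i&E_i&K_i&\alpha_i(g\gamma)\\ \hline
k&x_k-q_k\eta_k&-\chi_k^{-1}\xi_k&a_k\chi_k^{-1}&\chi_k(g)\gamma(a_k)^{-1}\\
n+k&\eta_k&y_k+q_kb_k\xi_k&b_k\chi_k&\chi_k(g)\gamma(b_k)
\end{array}\tag{3}$$

Fix $\lambda$. Let $S$ be the set of $i$ such that $\lambda(K_i)=q_i^{1-d_i}$ for some integer $d_i$ with $0<d_i<m_i$. This integer is unique. For $i\notin S$ put $d_i=m_i$. For a tuple $p$ with $0\le p_i<m_i$, put

$$w_p=F_1^{p_1}F_2^{p_2}\cdots\otimes1,\qquad T(p)=\{i:p_i\ge d_i\}\subseteq S.$$

The *rank* of $w_p$ is $|T(p)|$. For $T\subseteq S$, let $w_T$ be the vector $w_p$ with $p_i=d_i$ for $i\in T$ and $p_i=0$ otherwise. It has rank $|T|$. Put $\lambda_T=\lambda\prod_{i\in T}\alpha_i^{d_i}$.

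**Theorem 1.** *The following hold for every datum and every $\lambda\in\widehat\Gamma$.*

**(a)** *The $w_p$ form a basis of $I(\lambda)$, and $w_p$ has weight $\lambda\alpha^p$. The primitive basis vectors are exactly the $w_T$.*

**(b)** *$I(\lambda)$ is local, and its simple quotient $L(\lambda)$ has dimension $\prod_id_i$. The map $\lambda\mapsto L(\lambda)$ is a bijection from $\widehat\Gamma$ to the isomorphism classes of simple modules.*

**(c)** *$\operatorname{rad}^rI(\lambda)$ is generated by the $w_T$ with $|T|=r$, and*
$$\operatorname{rad}^rI(\lambda)/\operatorname{rad}^{r+1}I(\lambda)\cong\bigoplus_{|T|=r}L(\lambda_T).$$
*The radical and socle series coincide, and the Loewy length is $|S|+1$.*

**(d)** *$I(\lambda)$ has composition length $2^{|S|}$. A submodule is local if and only if it is generated by a primitive weight vector.*

**(e)** *The map $T\mapsto Dw_T$ embeds the subsets of $S$, ordered by reverse inclusion, in the poset of local submodules. It is onto if and only if $\lambda_T\ne\lambda_{T'}$ for all incomparable $T,T'\subseteq S$.*

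**(f)** *If the datum is half-clean, the $w_p$ are exactly the basis vectors $v_{s,t}$ of [KR]. If it is classical, the $w_p$ have distinct weights, so the map in (e) is an isomorphism.*

In the notation of [KR], $d_k=e_k+1$ and $d_{n+k}=e_k'+1$ whenever $e_k,e'_k$ are defined, and $|S|=|S^{(1)}(\lambda)|+|S^{(2)}(\lambda)|$. An index satisfying both of their conditions belongs to both sets. The word "only" in their printed definition of these sets is a slip, as their use of $S^{(1)}\cap S^{(2)}$ shows.

### 1.3. Previous work and what is new

The main theorems of Krop and Radford are (c) for half-clean data [KR, Thm. 4.28], and (d) together with the isomorphism in (e) for classical data [KR, Thm. 4.31]. They also prove the bijection in (b) for all data [KR, Thm. 4.15]. They obtain weight vectors by applying idempotents of $\Bbbk\Gamma$ to monomials. Computing the action on these vectors takes a series of straightening formulas for powers of generators, followed by character sums. The half-clean hypothesis is used to make those sums vanish. I know of no other proof for general $n$.

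Sun, Chen, Li and Jia [SCLJ] recently treated the restricted quantum group $\overline{\mathbf u}_q(\mathfrak{sl}_2)$, a special case with $n=1$. They first compute a presentation of its double. They then change generators and obtain rectangular bases for the simple modules and the composition factors of the induced modules. Up to conventions, their substitution is that special case of (3).

That some such substitution should exist is also predicted by general theory. The algebra $H$ is a cocycle deformation of $\operatorname{gr}H$ [M, GM], and cocycle deformation changes the double only by a twist [MO]. We use none of these results.

The new points are these.

1. **A shorter proof.** One pair of identities, (7) below, produces the generators (3) for all data at once, without first presenting $D$ in the old generators. The proof uses no idempotent calculations and no character sums. The only calculation in a module is the usual $\mathfrak{sl}_2$ one.
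2. **Fewer hypotheses.** Part (c) holds without the half-clean hypothesis, which answers the question in [KR, §4.3.1]. Part (d) holds without the classical hypothesis. Part (e) gives the exact condition for the remaining assertion.

The identities (7) are a transposed form of the familiar expression of a commutator as a difference of two skew-derivations [L, Prop. 3.1.6]. The argument for (b) is the standard highest weight argument; see [V].

Beyond elementary module theory, we use only the basis of $H$ and the $q$-binomial identity: $(u+v)^m=u^m+v^m$ if $uv=qvu$ and $q$ has order $m$.

**Notation.** We write $u\doteq v$ if $u=cv$ for a nonzero scalar $c$. The $i$th unit vector is $\varepsilon_i$, and $(c)_q=1+q+\dots+q^{c-1}$.

## 2. The module theory

**Proposition 2.** *Let $U$ be an algebra generated by a finite abelian group $\Gamma$ of units and elements $E_i,F_i$, for $1\le i\le N$. Let $q_i$ have order $m_i\ge2$, and let $K_i\in\Gamma$ and $\alpha_i\in\widehat\Gamma$ satisfy $\alpha_i(K_i)=q_i^2$. Suppose that:*

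* **(B1)** *$gF_ig^{-1}=\alpha_i(g)F_i$ and $gE_ig^{-1}=\alpha_i(g)^{-1}E_i$ for $g\in\Gamma$;*
* **(B2)** *$E_iE_j\doteq E_jE_i$, $F_iF_j\doteq F_jF_i$ and $E_iF_j\doteq F_jE_i$ for $i\ne j$;*
* **(B3)** *$E_iF_i-q_iF_iE_i=1-K_i$ and $E_i^{m_i}=F_i^{m_i}=0$;*
* **(B4)** *$\dim U=|\Gamma|\prod_im_i^2$.*

*Let $A$ be the subalgebra generated by $\Gamma$ and the $E_i$, and call a nonzero vector primitive if all $E_i$ kill it. Then (a)–(e) hold, with $U$ in place of $D$, for the modules $I(\lambda)=U\otimes_A\Bbbk_\lambda$.*

**Proof.** By (B1)–(B3) the ordered monomials $F^pE^{p'}g$ span $U$, so by (B4) they form a basis. Hence $A$ is the direct sum of $\Bbbk\Gamma$ and the nilpotent ideal generated by the $E_i$, and $U=\bigoplus_pF^pA$. Thus $\Bbbk_\lambda$ exists, and $M=I(\lambda)$ has the basis $w_p$, with weights $\lambda\alpha^p$.

**The action.** Dropping the index $i$, we have for $c\ge1$

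$$EF^cw_0=\sum_{j=0}^{c-1}q^jF^j(1-K)F^{c-1-j}w_0=(c)_q\bigl(1-q^{c-1}\lambda(K)\bigr)F^{c-1}w_0 .$$

Up to a nonzero scalar, the factor $F_i^{p_i}$ of $F^p$ may be written last, and $E_i$ may be moved past the other factors. Reading out-of-range vectors as $0$, we obtain

$$F_iw_p\doteq w_{p+\varepsilon_i},\qquad
E_iw_p\doteq\begin{cases}0&\text{if }p_i\in\{0,d_i\},\\ w_{p-\varepsilon_i}&\text{otherwise.}\end{cases}\tag{4}$$

This proves (a).

The basis is cut into boxes $\{w_p:T(p)=T\}$, one for each $T\subseteq S$, with lowest corner $w_T$. The operator $E_i$ preserves the span of each box. The operator $F_i$ either stays in the box or adds $i$ to $T$. Therefore

$$M_T:=Uw_T=\operatorname{span}\{w_p:T(p)\supseteq T\},\qquad
M^r:=\sum_{|T|=r}M_T=\operatorname{span}\{w_p:|T(p)|\ge r\}.$$

Moreover $M^r/M^{r+1}=\bigoplus_{|T|=r}L_T$, where the submodule $L_T$ has the box of $T$ as a basis.

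For a module $V$, let $P(V)$ be the common kernel of the $E_i$. It is $\Gamma$-stable, so it has a basis of weight vectors. We use two observations.

* If $V\ne0$, then $P(V)\ne0$, because all long products of the $E_i$ vanish. Likewise the $F_i$ have a nonzero common kernel in $V$.
* In $M$, $L_T$ and $M/M^r$, both common kernels are spanned by basis vectors. Indeed, by (4), each operator sends the basis vectors that it does not kill to multiples of distinct basis vectors.

**Simple modules.** The space $P(L_T)$ is the line through the image of $w_T$. Every nonzero submodule of $L_T$ contains this generator, so $L_T$ is simple.

A submodule of $M$ not contained in $M^1$ maps onto $M/M^1=L_\varnothing$. It therefore contains a vector $(1+f)w_0$, where $f$ is a combination of the $F^p$ with $p\neq0$. Since $f$ is nilpotent, this submodule is $M$. So $M$ is local, and $L(\lambda)=L_\varnothing$ has dimension $\prod_i d_i$.

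A module generated by a primitive vector of weight $\mu$ is a nonzero quotient of $I(\mu)$. Hence it is local with simple quotient $L(\mu)$. In particular $M_T$ is local, $L_T\cong L(\lambda_T)$, and every simple module is some $L(\mu)$. The character $\mu$ is recovered as the weight of the line $P(L(\mu))$. This proves (b).

**Radical series.** Since $M^r/M^{r+1}$ is semisimple, $\operatorname{rad}M^r\subseteq M^{r+1}$. Conversely, let $|T'|=r+1$ and choose $T\subset T'$ with $|T|=r$. Then $M_{T'}$ is a proper submodule of the local module $M_T$, so $M_{T'}\subseteq\operatorname{rad}M_T\subseteq\operatorname{rad}M^r$. Thus $\operatorname{rad}^rM=M^r$.

**Socle series.** Let $0\le r\le|S|$. If $w_p$ has rank less than $r$, choose $i\in S\setminus T(p)$. Then $F_iw_p\doteq w_{p+\varepsilon_i}$ is nonzero of rank at most $r$, so it is nonzero in $M/M^{r+1}$. Hence the common kernel of the $F_i$ in $M/M^{r+1}$ lies in $M^r/M^{r+1}$. Every simple submodule meets that kernel nontrivially, so $\operatorname{soc}(M/M^{r+1})=M^r/M^{r+1}$. As $M^{|S|}\neq0=M^{|S|+1}$, this proves (c).

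**Local submodules.** Both $\operatorname{length}M$ and $\dim P(M)$ equal $2^{|S|}$. The functor $P$ is left exact and is one-dimensional on simple modules, so $\dim P(V)\le\operatorname{length}V$ for every finite-dimensional $V$. For a submodule $V\subseteq M$ this gives

$$2^{|S|}\le\dim P(V)+\dim P(M/V)\le\operatorname{length}V+\operatorname{length}(M/V)=2^{|S|}.$$

Hence $\dim P(V)=\operatorname{length}V$. The submodules $UP(V)\subseteq V$ have the same primitive vectors, so they have the same length and are equal. Thus $V$ is generated by primitive weight vectors. If $V$ is local, one of them suffices. The converse was shown above, so (d) holds.

Clearly $M_T\subseteq M_{T'}$ if and only if $T\supseteq T'$. Suppose that incomparable sets have different weights. A primitive weight vector $w$ is then a combination of corners whose index sets form a chain. If $T$ is the least set occurring, then $w\in M_T$ and $w\notin M^{|T|+1}\supseteq\operatorname{rad}M_T$. So $Uw=M_T$, and by (d) the map in (e) is onto.

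Conversely, let $T,T'$ be incomparable with $\lambda_T=\lambda_{T'}$. Then $U(w_T+w_{T'})$ is local. Suppose it equals some $M_R$. From $w_T+w_{T'}\in M_R$ we get $R\subseteq T\cap T'$. From $w_R\in M_T+M_{T'}$ we get $R\supseteq T$ or $R\supseteq T'$. This contradicts incomparability and proves (e). ∎

## 3. The new generators of the double

**Proposition 3.** *The algebra $D$, with the data (3), satisfies the hypotheses of Proposition 2.*

**Proof.**

**Step 1: the algebra $H^*$.** Regard an ordered monomial $h=x^sgy^t$ as a word. To get a term of $\Delta h$, choose some of its letters $x_k,y_k$. Replace the chosen letters by $a_k,b_k$ in the first tensor factor, and delete the unchosen ones in the second. So $\deg h=(s,t)$ is a coalgebra grading, and $H^*$ is a graded algebra.

For a word $u$, let $\overline u\in G$ result from replacing every $x_l$ by $a_l$ and every $y_l$ by $b_l$. For $\beta\in H^*$, the description of $\Delta h$ gives

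$$\begin{aligned}
(\xi_k\beta)(h)&=\sum_{h=ux_kv}\chi_k(\overline u)\,\beta(uv),&\qquad(\beta\xi_k)(h)&=\sum_{h=ux_kv}\beta(ua_kv),\\
(\eta_k\beta)(h)&=\sum_{h=uy_kv}\chi_k(\overline v)\,\beta(uv),&(\beta\eta_k)(h)&=\sum_{h=uy_kv}\beta(ub_kv).
\end{aligned}\tag{5}$$

Each sum runs over the occurrences of the indicated letter in $h$.

If $s_k>0$, the first formula reads $(\xi_k\beta)(x^sgy^t)=c\,(s_k)_{q_k}\beta(x^{s-\varepsilon_k}gy^t)$, with $c\ne0$ independent of $\beta$ and $g$. So left multiplication by $\xi_k$ maps degree $(s-\varepsilon_k,t)$ onto degree $(s,t)$. The analogous statement holds for $\eta_k$. Since the degree zero part is $\Bbbk\widehat G$, the elements $\gamma,\xi_k,\eta_k$ generate $H^*$.

We have $\xi_k^{m_k}=\eta_k^{m_k}=0$, because no ordered monomial has those degrees. Also

$$\begin{gathered}
\gamma\xi_k=\gamma(a_k)\xi_k\gamma,\qquad\gamma\eta_k=\gamma(b_k)\eta_k\gamma,\qquad\xi_k\eta_l=\eta_l\xi_k,\\
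\xi_l\xi_k=q_{kl}\xi_k\xi_l,\qquad\eta_k\eta_l=q_{kl}\eta_l\eta_k\qquad(k\ne l).
\end{gathered}\tag{6}$$

By degree, it suffices to test these five relations on $x_kg$, $gy_k$, $x_kgy_l$, $x_kx_lg$ and $gy_ky_l$ respectively, taking $k<l$ in the last two. By (5), the two sides have the common values $\gamma(a_kg)$, $\gamma(b_kg)$, $1$, $q_{kl}$ and $q_{kl}$.

**Step 2: the linking terms are inner.** Use (1) to move $x_k$ leftwards through $gy^t$, and $y_k$ rightwards through $x^sg$:

$$\begin{aligned}
hx_k&=\chi_k(gb^t)\,x^sx_kgy^t+q_k\sum_{h=uy_kv}\chi_k(\overline v)\,u(1-a_kb_k)v,\\
y_kh&=\chi_k(a^sg)\,x^sgy_ky^t+q_k\sum_{h=ux_kv}\chi_k(\overline u)\,u(1-a_kb_k)v.
\end{aligned}$$

In the first sum, $v$ is a word in the $y_l$, so $\chi_k(\overline v)\,ua_kb_kv=(ub_kv)a_k$. In the second, $u$ is a word in the $x_l$, so $\chi_k(\overline u)\,ua_kb_kv=b_k(ua_kv)$. When we apply $\beta$, the four resulting sums are those of (5). Hence

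$$\boxed{\begin{aligned}
x_k\rightharpoonup\beta&=\partial_k\beta+q_k\bigl(\eta_k\beta-(a_k\rightharpoonup\beta)\eta_k\bigr),\\
\beta\leftharpoonup y_k&=\partial_k'\beta+q_k\bigl(\xi_k\beta-(\beta\leftharpoonup b_k)\xi_k\bigr),
\end{aligned}}\tag{7}$$

where

$$(\partial_k\beta)(h)=\chi_k(gb^t)\,\beta(x^sx_kgy^t),\qquad(\partial'_k\beta)(h)=\chi_k(a^sg)\,\beta(x^sgy_ky^t).$$

Let $g,c\in G$, and let $z\in H$ satisfy $\Delta z=c\otimes z+z\otimes1$, so that $\mathcal S^{-1}z=-zc^{-1}$. Formula (2) gives

$$g(\beta\leftharpoonup g)=(g\rightharpoonup\beta)g,\qquad
z\beta-(c\rightharpoonup\beta)z=(z\rightharpoonup\beta)-c(\beta\leftharpoonup z).\tag{8}$$

Take $z=x_k$ and $z=y_k$, substitute (7), and move the bracketed terms to the left. For $z=y_k$, use also the first formula of (8) with $g=b_k$. With

$$X_k=x_k-q_k\eta_k,\qquad Y_k=y_k+q_kb_k\xi_k,$$

the result is

$$\begin{aligned}
X_k\beta-(a_k\rightharpoonup\beta)X_k&=\partial_k\beta-a_k(\beta\leftharpoonup x_k),\\
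Y_k\beta-(b_k\rightharpoonup\beta)Y_k&=(y_k\rightharpoonup\beta)-b_k\,\partial'_k\beta .
\end{aligned}$$

The operators $\partial_k$ and $\beta\mapsto\beta\leftharpoonup x_k$ lower the degree by $(\varepsilon_k,0)$. So they kill every generator of $H^*$ except $\xi_k$, which they send to $\chi_k$ and $1$ respectively. Likewise $\beta\mapsto y_k\rightharpoonup\beta$ and $\partial'_k$ lower the degree by $(0,\varepsilon_k)$. They kill every generator except $\eta_k$, which they send to $1$ and $\chi_k$ respectively.

Since $g\rightharpoonup\gamma=\gamma(g)\gamma$, $g\rightharpoonup\xi_l=\xi_l$ and $g\rightharpoonup\eta_l=\chi_l(g)\eta_l$, we conclude that for all $k,l$

$$\begin{aligned}
X_k\gamma&=\gamma(a_k)\gamma X_k,&\quad X_k\eta_l&=q_{kl}\eta_lX_k,&\quad X_k\xi_l-\xi_lX_k&=\delta_{kl}(\chi_k-a_k),\\
Y_k\gamma&=\gamma(b_k)\gamma Y_k,&Y_k\xi_l&=\xi_lY_k,&Y_k\eta_l-q_{lk}\eta_lY_k&=\delta_{kl}(1-b_k\chi_k).
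\end{aligned}\tag{9}$$

By (2), $g\beta g^{-1}$ is the functional $h\mapsto\beta(g^{-1}hg)$. So conjugation by $g\in G$ fixes $\gamma$, multiplies $\eta_k$ and $X_k$ by $\chi_k(g)$, and multiplies $\xi_k$ and $Y_k$ by $\chi_k(g)^{-1}$. Together with (6) and (9), this gives (B1).

**Step 3: relations among the $X_k$ and $Y_k$.** Put $\zeta_k=q_kb_k\xi_k=\xi_kb_k$. We substitute

$$x_k=X_k+q_k\eta_k,\qquad y_k=Y_k-\zeta_k$$

into (1). By (6), (9) and (B1),

$$\begin{aligned}
X_k\eta_l&=q_{kl}\eta_lX_k,&\qquad Y_k\zeta_l&=q_{kl}\zeta_lY_k&&\quad\text{for all }k,l,\\
\eta_k\eta_l&=q_{kl}\eta_l\eta_k,&\zeta_k\zeta_l&=q_{kl}\zeta_l\zeta_k&&\quad\text{for }k\neq l.
\end{aligned}$$

For $k\ne l$ we have $q_{kl}q_{lk}=1$, so all terms involving $\eta$ or $\zeta$ cancel from the second line of (1). What remains is

$$X_kX_l=q_{kl}X_lX_k,\qquad Y_kY_l=q_{kl}Y_lY_k\qquad(k\ne l).\tag{10}$$

Since $\eta_k^{m_k}=\zeta_k^{m_k}=0$, the $q$-binomial identity gives $X_k^{m_k}=x_k^{m_k}=0$ and $Y_k^{m_k}=y_k^{m_k}=0$.

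Now fix any $k,l$ and write $[u,v]=uv-q_{kl}vu$. By (6), (9) and (B1),

$$[Y_l,\eta_k]=\delta_{kl}(1-b_k\chi_k),\qquad[\zeta_l,X_k]=\delta_{kl}\,q_k(a_k-\chi_k)b_k,\qquad[\zeta_l,\eta_k]=0 .$$

Hence $[y_l,x_k]=[Y_l,X_k]+\delta_{kl}q_k(1-a_kb_k)$. Comparing with the last line of (1), we get

$$Y_lX_k=q_{kl}X_kY_l\qquad\text{for all }k,l.\tag{11}$$

**Step 4: conclusion.** The pairs $(E_i,F_i)$ of (3) are $(-\chi_k^{-1}\xi_k,\,X_k)$ and $(Y_k,\,\eta_k)$. By Step 1 they generate $D$ together with $\Gamma$. The equality $\alpha_i(K_i)=q_i^2$ is immediate from (3).

Condition (B2) follows from (B1), (6) and (9)–(11). The nilpotency in (B3) follows from Steps 1 and 3. The relation $E_iF_i-q_iF_iE_i=1-K_i$ is part of (9) for $i=n+k$. For $i=k$, (9) gives

$$E_kF_k-q_kF_kE_k=\chi_k^{-1}(X_k\xi_k-\xi_kX_k)=1-a_k\chi_k^{-1}.$$

Finally, $\dim D=(\dim H)^2=|G|^2\prod_{k=1}^nm_k^4$, which is (B4). ∎

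## 4. Proof of Theorem 1

By (3), $\Gamma$ and the $E_i$ generate the same subalgebra as $\Gamma$ and the $y_k,\xi_k$. A vector is killed by all $E_i$ if and only if it is killed by all $y_k$ and $\xi_k$. So Propositions 2 and 3 prove (a)–(e). It remains to prove (f), which matches our statement with that of [KR].

**Half-clean data.** In [KR], $v_{s,t}$ is defined as the component of weight $\lambda\alpha^{(s,t)}$ of the vector $x^s\eta^t\otimes1$. Substituting $x_k=F_k+q_kF_{n+k}$ and using (B2) gives

$$x^s\eta^t\otimes1=w_{(s,t)}+\sum_{0\le j\le s,\ j\ne0}c_j\,w_{(s-j,\,t+j)}\qquad(c_j\in\Bbbk).$$

The weight of the $j$th term differs from $\lambda\alpha^{(s,t)}$ by the character $g\gamma\mapsto\gamma\bigl(\prod_k(a_kb_k)^{j_k}\bigr)$. This character is trivial only if $\prod_k(a_kb_k)^{j_k}=1$. Applying $\chi_k$ to that equation gives $q_k^{2j_k}=1$, so $j_k\in\{0,m_k/2\}$ for all $k$. For a half-clean datum this forces $j=0$. Hence $v_{s,t}=w_{(s,t)}$.

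**Classical data.** From (3) and the conditions on the datum, $\alpha_j(K_i)=1$ for $j\ne i$. So $\alpha^p(K_i)=q_i^{2p_i}$, and $\alpha^p$ determines $p$ when all $m_i$ are odd.

Suppose instead that the product of the groups $\langle a_k\rangle,\langle b_k\rangle$ is direct. The restriction of $\alpha^{(s,t)}$ to $\widehat G$ determines $a^{-s}b^t$, hence every $a_k^{s_k}$ and $b_k^{t_k}$. Applying $\chi_k$ recovers $s_k$ and $t_k$. In both cases the weights are distinct. ∎

**Remark 4 (modules over $H$).** By (1), $H$ itself satisfies the hypotheses of Proposition 2, with $\Gamma=G$, $F_k=x_k$, $E_k=q_k^{-1}y_k$, $K_k=a_kb_k$ and $\alpha_k=\chi_k$. So Proposition 2 also proves the Loewy theorem for the Verma-type $H$-modules [KR, Thm. 3.7].

**Remark 5 (the condition in (e) can fail).** Take $n=1$, $G=\langle g\rangle$ of order $4$, $a_1=b_1=g$, and $\chi_1(g)=q$ of order $4$. Let $\lambda(g)=q^{-1}$ and $\lambda(\chi_1)=1$. Then $S=\{1,2\}$ and $d_1=d_2=2$. Since $(a_1b_1)^2=1$, we have $\alpha_1^2=\alpha_2^2$, so $\lambda_{\{1\}}=\lambda_{\{2\}}$. This datum is not half-clean. Parts (a)–(d) hold for it, but $I(\lambda)$ has more than $2^{|S|}$ local submodules.
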